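\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[1]{{\downarrow}_{#1}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hesselink normal forms via multiplicity spaces]{Hesselink normal
forms of unipotent elements in characteristic two via multiplicity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05}

\begin{abstract}
Over an algebraically closed field $K$ of characteristic two, the irreducible
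modules of highest weight $\varpi_1+\varpi_{n-1}$ for $\SL_n(K)$ and $\varpi_2$
for $\Sp_{2n}(K)$ are symplectic. Korhonen determined the symplectic conjugacy
class of every unipotent element acting on them. We give a short proof of both
of his theorems. The main point is that for a single Jordan block $U$, the
multiplicity spaces of $U\otimes U^*$ and $\wedge^2(U)$ are cyclic under one
natural operator. This prevents the forms attached to the even block sizes from
being alternating.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field of characteristic two. Suppose
that $L$ is a non-trivial self-dual irreducible module for a simple algebraic
group $G$ over $K$. Then $G$ preserves a non-degenerate alternating form on $L$
\cite{Fong}, which leads to the following question.

\begin{prob}\label{prob:main}
Given a unipotent element $u\in G$, which conjugacy class of $\Sp(L)$ contains
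its image?
\end{prob}

Building on his work on Jordan blocks \cite{Kor19}, Korhonen \cite{Kor20}
answered this question for two families:
\begin{itemize}
\item $G=\SL(V)$ with $\dim V=n\geq2$, and $L=L_G(\varpi_1+\varpi_{n-1})$;
\item $G=\Sp(V,b)$ with $\dim V=2n\geq4$, and $L=L_G(\varpi_2)$.
\end{itemize}
Our purpose is to give a simpler proof of these results, which are Theorems
\ref{thm:A} and \ref{thm:B} below.

We first recall the invariants in which the answer is expressed. Let $u$ be a
unipotent isometry of a space $M$ with a bilinear form $b$, and put $X=u-1$. For
$d\geq1$, set $\eps_M(d)=1$ if $b(X^{d-1}v,v)\neq0$ for some $v\in\Ker X^d$, and
$\eps_M(d)=0$ otherwise. When $b$ is non-degenerate and alternating, the class
of $u$ in $\Sp(M)$ is determined by its Jordan form together with $\eps_M$
(Theorem \ref{thm:hesselink}).

In both families, $L$ is a subquotient of a module $M$ with an invariant
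non-degenerate symmetric form $c$ and an invariant linear form
$\psi=c(z,\cdot)$.
\begin{itemize}
\item For $\SL(V)$, take $M=V\otimes V^*=\End(V)$ and $c(A,B)=\tr(AB)$. Here
$\psi=\tr$ and $z=1_V$.
\item For $\Sp(V,b)$, take $M=\wedge^2(V)$ and
$c(v_1\wedge v_2,w_1\wedge w_2)=\det(b(v_i,w_j))$. Here $\psi(v\wedge w)=b(v,w)$,
and $z=z_V=\sum_i e_i\wedge f_i$ for any symplectic basis $(e_i,f_i)$ of $V$.
\end{itemize}
We have $\psi(z)=n$. By \cite[Proposition 4.6.10, Lemma 4.8.2]{McNinch}, we may
take $L=\Ker\psi$ if $n$ is odd and $L=\Ker\psi/\langle z\rangle$ if $n$ is
even. Since $c(x,x)=\psi(x)^2$, the form $c(x,y)+\psi(x)\psi(y)$ on $M$ is
alternating. It is the form called $b_V$, respectively $a_V$, in \cite{Kor20},
and it induces the symplectic form on $L$.

For a unipotent element $u\in G$, let $\lambda(d)$ and $\lambda'(d)$ count the
Jordan blocks of size $d$ on $M$ and on $L$. Let $\eps$ and $\eps'$ be the
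functions attached to the alternating forms on $M$ and on $L$. The
\emph{consecutive-ones expansion} of an integer $k>0$ is the shortest expression
$k=2^{e_1}-2^{e_2}+2^{e_3}-\cdots$ with $e_1>e_2>\cdots\geq0$. We call the
powers $2^{e_i}$ its \emph{terms}.

\begin{mainthm}[\cite{Kor20}]\label{thm:A}
Suppose that $u\in\SL(V)$ is unipotent with Jordan blocks of sizes
$d_1,\dots,d_t$, and let $m$ be the largest power of two dividing every $d_r$.
Then $\lambda'$ agrees with $\lambda$ apart from the following values.
\begin{enumerate}[\normalfont(i)]
\item For $n$ odd, $\lambda'(1)=\lambda(1)-1$.
\item For $n$ even and $m=1$, $\lambda'(1)=\lambda(1)-2$.
\item For $m>1$ (so that $n$ is even):
\begin{enumerate}[\normalfont(a)]
\item if $n/m$ is even, $\lambda'(m)=\lambda(m)-2$ and
$\lambda'(m-1)=\lambda(m-1)+2$;
\item if $n/m$ is odd and $m>2$, $\lambda'(m)=\lambda(m)-1$ and
$\lambda'(m-2)=\lambda(m-2)+1$;
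\item if $n/m$ is odd and $m=2$, $\lambda'(2)=\lambda(2)-1$.
\end{enumerate}
\end{enumerate}
In addition $\lambda(d)=0$ for $d<m$, and the following hold.
\begin{enumerate}[\normalfont(i)]
\setcounter{enumi}{3}
\item $\eps(d)=1$ exactly when $d>1$ is a term in the consecutive-ones expansion
of some $d_r$.
\item In case {\normalfont(iii)(b)} we have $\eps(m-2)=0$ and $\eps'(m-2)=1$,
and $\eps'$ agrees with $\eps$ elsewhere.
\item In all other cases $\eps'=\eps$.
\end{enumerate}
\end{mainthm}

Write $V_k$ for a Jordan block of size $k$. For odd $k$ and $l$, the product
$V_k\otimes V_l$ has exactly one block of odd size (Lemma \ref{lem:heller}). We
denote that size by $k*l$.

\begin{mainthm}[\cite{Kor20}]\label{thm:B}
Suppose that $u\in\Sp(V,b)$ is unipotent. List its distinct block sizes as
$d_1,\dots,d_t$, on which $\eps_V$ is $0$, and $2d_{t+1},\dots,2d_{t+s}$, on
which $\eps_V$ is $1$. Let $n_1,\dots,n_{t+s}$ be their multiplicities, and let
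$m$ be the largest power of two dividing all of $d_1,\dots,d_{t+s}$. Then rules
{\normalfont(i)--(iii)} of Theorem \ref{thm:A} hold, and so do the following.
\begin{enumerate}[\normalfont(i)]
\setcounter{enumi}{3}
\item $\eps(d)=1$ exactly in these cases:
\begin{enumerate}[\normalfont(a)]
\item $d>1$ is a term in the consecutive-ones expansion of some $d_r$ with
$r\leq t$;
\item $d>1$ is a block size of $\wedge^2(V_{2d_r})$ for some $r>t$;
\item $d=2^{\beta+1}(k*l)$, where $d_r=2^\beta k$ and $d_{r'}=2^\beta l$ with
$k,l$ odd, $t<r\leq r'$, and $n_r>1$ in case $r=r'$.
\end{enumerate}
\item If $m=1$ (in particular, if $n$ is odd), then $\eps'=\eps$.
\item If $m>1$, then $\eps'$ agrees with $\eps$ outside $\{m-2,m\}$, and:
\begin{enumerate}[\normalfont(a)]
\item $\eps(m)=1$;
\item $\eps'(m)=1$ exactly when $d_r/m$ is odd for some $r\leq t$;
\item for $m>2$, we have $\eps(m-2)=0$;
\item for $m>2$, we have $\eps'(m-2)=1$ exactly when $n/m$ is odd.
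\end{enumerate}
\end{enumerate}
\end{mainthm}

\begin{remark}
In the arXiv version of \cite{Kor20}, whose numbering we follow, rules (iii)(a)
and (iii)(b) read $\lambda'(m-1)=2$ and $\lambda'(m-2)=1$. For Theorem
\ref{thm:A} this is equivalent to our wording. For Theorem \ref{thm:B} the
numbers must be read as increments, as they are in the proof and tables of
\cite{Kor20}. For instance, if $V\cong V_4^2$ and $\eps_V=0$, then $m=4$,
$\lambda(2)=2$ and $\lambda'(2)=3$.
\end{remark}

The original proof constructs explicit vectors and computes the action of powers
of $X$ on them, see \cite[Lemma 10.1, Proposition 11.1]{Kor20} and
\cite[Section 5]{Kor19}. It also relies on \cite[Theorem 6.1]{Kor19}, on the
decompositions of $V_k\otimes V_k$ by Glasby, Praeger and Xia \cite{GPX} and of
$\wedge^2(V_k)$ by Gow and Laffey \cite{GL}, and on a restriction formula of
Lawther, Liebeck and Seitz \cite{LLS}.

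We assume none of these. Besides the above description of $L$ and textbook
algebra, we quote only the classification of unipotent classes in symplectic
groups. The work is done by three observations.
\begin{itemize}
\item If $M$ is cyclic under $u$ and a commuting operator $\sigma$ with adjoint
$u^{-1}\sigma$, then $\eps_M$ is $1$ on every even block size (Lemma
\ref{lem:cyclic}). This treats $\End(V_k)$ and $\wedge^2(V_{2k})$ together, and
requires no knowledge of their Jordan forms.
\item For an alternating form and $d$ even, the value $\eps_M(2d)$ for $u$ is
the value $\eps_M(d)$ for $u^2$ (Lemma \ref{lem:square}). This handles tensor
products.
\item The operator $X^{m-1}$ is the relative trace $1+u+\dots+u^{m-1}$. So a
preimage of $z$ under it can be written down at once when $V$ is an induced
module.
\end{itemize}
The outline is still that of \cite{Kor20}: decompose $V$, treat the resulting
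summands of $M$, and then pass to $L$.

\section{Notation}

A \emph{module} is a finite-dimensional $K[u]$-module on which $X=u-1$ is
nilpotent. Thus $V_k=K[u]/(X^k)$, $V_0=0$ and $V_k^*\cong V_k$. A \emph{bilinear
module} is a module with a $u$-invariant bilinear form. It is \emph{paired} if
it is a direct sum of two submodules on each of which the form is zero.
Orthogonal sums are written $\perp$, and exponents denote repeated direct or
orthogonal sums. Tensor products carry the product form.

The letter $m$ always stands for a power of two, so that
\[
X^m=u^m-1\qquad\text{and}\qquad X^{m-1}=1+u+\dots+u^{m-1}.
\]
We write $M\res{m}$ for the module obtained from $M$ by replacing $u$ with
$u^m$, and we put $T=u+u^{-1}=u^{-1}X^2$.

From now on, $\End(V)$ and $\wedge^2(V)$ carry the form $c$. This is harmless:
we have $\eps(1)=\eps'(1)=0$, and since $\psi\circ X=0$, the values $\eps(d)$
for $d>1$ can be computed with $c$. The form on $L$ is also induced by $c$.

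\section{Jordan blocks in tensor products and exterior squares}

The two lemmas of this section are known, and we include their short proofs.
Call a module \emph{$m$-divisible} if all of its block sizes are multiples
of~$m$.

\begin{lemma}\label{lem:graded}
\begin{enumerate}[\normalfont(i)]
\item Inducing $V_k$ from $K[u^m]$ to $K[u]$ gives $V_{mk}$. Hence
$V_{mk}\res{m}\cong V_k^m$, and $M$ is $m$-divisible if and only if it has a
grading $M=\bigoplus_{i\in\Z/m}M_i$ with $uM_i=M_{i+1}$.
\item If $M$ is $m$-divisible, so is $M\otimes N$ for every module $N$. If $M$
is $2m$-divisible, then $\wedge^2(M)$ is $m$-divisible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $(u^m-1)^k=X^{mk}$, and because such a grading says
precisely that $M$ is induced from $M_0$. For (ii), put $M_i\otimes N$ in degree
$i$. Given a grading of $M$ by $\Z/2m$, put $M_i\wedge M_j$ in degree
$\lfloor(i+j)/2\rfloor$ modulo~$m$.
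\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 4.3]{Kor20}, \cite[Theorem 15]{GPX}}]
\label{lem:heller}\leavevmode
\begin{enumerate}[\normalfont(i)]
\item If $k$ and $l$ are odd, then exactly one block of $V_k\otimes V_l$ has odd
size.
\item The block sizes of $V_k\otimes V_k$ are the terms of the consecutive-ones
expansion of~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k>1$, and in (i) that $l\leq k$. Let $q$ be the power of two
with $q/2<k\leq q$. Over the cyclic group of order $q$, the module
$V_q\otimes N$ is free for every $N$. Tensor the exact sequence
$0\to V_{q-k}\to V_q\to V_k\to0$ with $N$ and apply Schanuel's lemma. This shows
that for $0<d<q$, the multiplicity of $V_d$ in $V_k\otimes N$ equals that of
$V_{q-d}$ in $V_{q-k}\otimes N$. Taking $N=V_l$ gives (i) by induction on $k+l$.

Applied to both factors, the same rule shows that $V_k\otimes V_k$ and
$V_{q-k}\otimes V_{q-k}$ have the same blocks of size less than $q$. The second
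module has no block of size $q$, as $u^{q/2}$ acts trivially on it. Comparing
dimensions, we get
\[
V_k\otimes V_k\cong V_q^{2k-q}\oplus(V_{q-k}\otimes V_{q-k}).
\]
An alternating sum of decreasing powers of two that starts with $2^e$ lies in
$[2^{e-1},2^e]$, and it is not shortest if its value is $2^{e-1}$. So the
expansion of $k$ is $q$ minus the expansion of $q-k$ (empty if $k=q$), and (ii)
follows by induction.
\end{proof}

\section{Bilinear forms on multiplicity spaces}

The \emph{multiplicity space} of $V_d$ in a module $M$ is
\[
H_d(M)=\Ker X^d\big/\bigl(\Ker X^{d-1}+(XM\cap\Ker X^d)\bigr).
\]
It is an additive functor of $M$ and a subquotient of $M/XM$, and its dimension
is the number of blocks of size $d$. If $M$ has an invariant form $b$, we put
\[
B_d(v,w)=b(X^{d-1}v,w),\qquad Q_d(v)=B_d(v,v)\qquad(v,w\in\Ker X^d).
\]
Thus $\eps_M(d)=1$ means that $Q_d\neq0$. The forms $B_d$ and the next lemma are
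classical, see for example \cite{Wall,Milnor}. Viewing $H_d(M)$ as a module for
commuting operators is familiar from the study of Artinian algebras \cite{HW}.

If $b$ is symmetric and an operator $p$ has adjoint $p^*$, then
$b(p^*v,v)=b(pv,v)$. Therefore
\begin{equation}\label{eq:trace}
b((p+p^*)v,v)=0,\qquad\text{and in particular}\quad b(T^jv,v)=0\quad(j\geq1),
\end{equation}
where the second identity is the case $p=uT^{j-1}$.

\begin{lemma}\label{lem:forms}
Let $(M,b)$ be a bilinear module.
\begin{enumerate}[\normalfont(i)]
\item $B_d$ induces a form on $H_d(M)$, which is non-degenerate if $b$ is. In
particular, $\eps_M(d)=0$ unless $d$ is a block size.
\item If $b$ is symmetric, then $B_d$ is symmetric, $Q_d$ is additive, and
$Q_d=0$ for odd $d>1$.
\item If $b$ is symmetric and $M$ is a direct sum of submodules $M_i$, then
$\eps_M=\max_i\eps_{M_i}$. In particular, $\eps_M=0$ if $M$ is paired.
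\end{enumerate}
\end{lemma}

\begin{proof}
We have $b(Xv,w)=b(v,u^{-1}Xw)$, and $u$ fixes $X^{d-1}w$ for $w\in\Ker X^d$.
Hence $B_d(v,w)=b(v,X^{d-1}w)$. Fixed vectors are orthogonal to $XM$ on both
sides, so the two expressions for $B_d$ show that it vanishes when either
argument lies in $\Ker X^{d-1}$ or in $XM$. Suppose that $b$ is non-degenerate
and $B_d(v,\cdot)=0$. Then $X^{d-1}v$ lies in the left orthogonal of $\Ker X^d$,
which is $X^dM$. Writing $X^{d-1}v=X^dv'$ gives $v-Xv'\in\Ker X^{d-1}$, so $v$
is zero in $H_d(M)$. This proves (i).

If $b$ is symmetric, the two expressions show that $B_d$ is symmetric, and so
$Q_d$ is additive. For $d=2j+1>1$ we have $X^{d-1}v=T^jv$ on $\Ker X^d$, and
\eqref{eq:trace} gives $Q_d=0$. Part (iii) follows from additivity.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:cyclic}
Let $(M,b)$ be a non-degenerate symmetric bilinear module, and let $\sigma$ be a
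module endomorphism with $\sigma^*=u^{-1}\sigma$. Suppose that $M$ is cyclic
over $K[u,\sigma]$. Then every $H_d(M)$ is cyclic over $K[\sigma]$, and
$\eps_M(d)=1$ for every even block size $d$ of $M$.
\end{lemma}

\begin{proof}
The space $M/XM$ is a cyclic module over the principal ideal domain $K[\sigma]$,
and hence so is its subquotient $H_d(M)$. As $u$ acts trivially on $H_d(M)$, the
operator $\sigma$ is self-adjoint for $B_d$.

Let $d=2e$ and $v\in\Ker X^d$. The vector $X^{d-1}\sigma v$ is fixed by $u$, so
\[
X^{d-1}\sigma v=u^{-e}X^{2e-1}\sigma v=T^{e-1}(\sigma+\sigma^*)v.
\]
By \eqref{eq:trace} with $p=T^{e-1}\sigma$, we get $B_d(\sigma v,v)=0$.

Suppose that $\eps_M(d)=0$, and let $h$ generate $H_d(M)$. Each value
$B_d(\sigma^ih,\sigma^jh)$ equals $B_d(v,v)$ or $B_d(\sigma v,v)$, where
$v=\sigma^{\lfloor(i+j)/2\rfloor}h$, and is therefore zero. Since $B_d$ is
non-degenerate, $H_d(M)=0$.
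\end{proof}

We end the section with the passage from $M$ to $L$. It corresponds to
\cite[Lemma 6.11]{Kor20}, and we prove it by splitting off one or two blocks.

\begin{lemma}\label{lem:subquot}
Let $M$, $L$, $z$, $\psi$ and $n$ be as in Section \ref{sec:intro}, for either
family. Suppose that $m\mid n$ and that there are $\delta,y\in\Ker X^m$ with
\[
X^{m-1}\delta=z,\qquad\psi(\delta)=n/m,\qquad\psi(y)\neq0.
\]
Then rules {\normalfont(i)--(iii)} of Theorem \ref{thm:A} hold. The function
$\eps'$ agrees with $\eps$, except possibly for the following two values.
\begin{enumerate}[\normalfont(a)]
\item If $m>2$ and $n/m$ is odd, then $\eps'(m-2)=1$.
\item If $m>1$, then $\eps'(m)=1$ exactly when $Q_m$ is non-zero on
$\Ker X^m\cap\Ker\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ is odd, then $m=1$ and $M=\langle z\rangle\perp L$, and the claims are
clear. Let $n$ be even. On $\Ker X^m$ we have $\psi=B_m(\delta,\cdot)$. Put
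$S=(\delta)$ if $n/m$ is odd, and $S=(\delta,y)$ if $n/m$ is even. The Gram
matrix of $S$ for $B_m$ is
\[
(1)\qquad\text{or}\qquad
\begin{pmatrix}0&\psi(y)\\ \psi(y)&Q_m(y)\end{pmatrix},
\]
so it is invertible. Pull $c$ back along the homomorphism $V_m^{|S|}\to M$ that
sends the standard generators to $S$. Invertibility shows that the radical meets
the socle $X^{m-1}V_m^{|S|}$ trivially. Being a submodule, the radical is zero.
Thus the submodule $N$ generated by $S$ is non-degenerate and isomorphic to
$V_m^{|S|}$. As $z\in N$, we obtain
\[
M=N\perp N^\perp,\qquad L\cong N'\perp N^\perp,\qquad
N'=(N\cap\Ker\psi)/\langle z\rangle.
\]
If $n/m$ is odd, then $N'=XN/\langle z\rangle\cong V_{m-2}$. If $n/m$ is even,
then $N'=(K[u]\delta/\langle z\rangle)\oplus XK[u]y\cong V_{m-1}^2$. This gives
rules (i)--(iii).

By Lemma \ref{lem:forms}, the functions $\eps$ and $\eps'$ can differ only at an
even block size of $N$ or $N'$. These are the two sizes listed. In case (a), the
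form $B_{m-2}$ is non-degenerate on the line $H_{m-2}(N')$, so $\eps'(m-2)=1$.
For (b), note that $z\notin X^mM$ because $c(z,y)\neq0$. Hence the kernel of
$X^m$ on $L$ is the image of $\Ker X^m\cap\Ker\psi$.
\end{proof}

\section{Unipotent classes in symplectic groups}

Let $W(k)$ be $V_k\oplus V_k^*$ with the form $(v+f,v'+f')\mapsto f(v')+f'(v)$.
Let $V(2k)$ be the natural module of $\Sp_{2k}(K)$ with $u$ a regular unipotent
element, which acts with a single Jordan block.

\begin{thm}[{\cite[3.5--3.9]{Hesselink}, \cite[I.2.6]{Spaltenstein}}]
\label{thm:hesselink}
A non-degenerate alternating bilinear module $V$ is an orthogonal sum with one
summand for each block size $d$. If $d$ has multiplicity $r$, this summand is
$W(d)^{r/2}$ when $\eps_V(d)=0$ and $V(d)^r$ when $\eps_V(d)=1$.
\end{thm}

This decomposition is the \emph{Hesselink normal form}. In particular, $V$ is
paired if $\eps_V=0$, and $V$ is isometric to $V(2k)$ if it is a single block of
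size $2k$.

\begin{lemma}[cf.\ {\cite[Lemma 6.13]{Kor20}}]\label{lem:induced}
Let $U$ be $V(2k)$ or $W(k)$, and suppose that $m\mid k$. Then
$U=E\perp uE\perp\dots\perp u^{m-1}E$ for a submodule $E$ of $U\res{m}$
isometric to $V(2k/m)$ or $W(k/m)$, respectively.
\end{lemma}

\begin{proof}
Start with $E$ and form the induced module $\bigoplus_{i<m}u^iE$. Transport the
form of $E$ to each $u^iE$, and make these spaces orthogonal. The resulting form
is invariant, alternating and non-degenerate. By Lemma \ref{lem:graded}, the
module is $V_{2k}$ in the first case. In the second it is $V_k^2$ and paired.
Theorem \ref{thm:hesselink} identifies it with $U$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $(M,b)$ be an alternating bilinear module, and put $Y=u^2-1$. For
$v\in\Ker Y^e=\Ker X^{2e}$, we have
\[
Q_{2e}(v)=\begin{cases}
b(Y^{e-1}v,v)&\text{if $e$ is even},\\
b(uY^{e-1}v,v)&\text{if $e$ is odd}.
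\end{cases}
\]
Consequently $\eps_M(md)=\eps_{M\res{m}}(d)$ for all even $d$.
\end{lemma}

\begin{proof}
Put $w=Y^{e-1}v$, so that $u^2w=w$ and $Q_{2e}(v)=b(w,v)+b(uw,v)$. One of these
two terms is $b(u^{1-e}w,v)=b(T^{e-1}v,v)$. It vanishes by \eqref{eq:trace} if
$e>1$, and because $b$ is alternating if $e=1$. The remaining term is the one
stated. Iterating the even case gives the last claim.
\end{proof}

For $M=V(2k)$ and $m=2$, this recovers the restriction formula
\cite[Lemma 4.1]{LLS}.

\section{Tensor products of alternating modules}

A tensor product with a paired factor is paired. So the only products to
consider are those in the following theorem, which gives the function $\eps$ in
\cite[Theorem 7.4]{Kor20}. A version of the subspace $A\otimes A'$ below appears
in \cite[Lemma 7.3]{Kor20}.

\begin{thm}\label{thm:tensor}
Let $M=V(2k)\otimes V(2l)$, and let $e$ be odd. Then $\eps_M(2me)=1$ if and only
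if $k/m$ and $l/m$ are odd integers and $e=(k/m)*(l/m)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:square}, we have $\eps_M(2me)=\eps_{M\res{m}}(2e)$. Suppose
that $m\nmid k$. Then $md\neq2k$ for all even $d$, so the same lemma gives
$\eps_{V(2k)\res{m}}=0$. Hence $V(2k)\res{m}$ and $M\res{m}$ are paired, and
$\eps_M(2me)=0$. The case $m\nmid l$ is the same. If $m$ divides both $k$ and
$l$, then $M\res{m}$ is a sum of copies of $V(2k/m)\otimes V(2l/m)$ by Lemma
\ref{lem:induced}. We may therefore assume that $m=1$.

If $\eps_M(2e)=1$, then $M$ has a block of size $2e$. So
$M\res{2}\cong(V_k\otimes V_l)^4$ has a block of odd size $e$. By Lemma
\ref{lem:graded}(ii), both $k$ and $l$ are odd, and then $e=k*l$.

Conversely, let $k$ and $l$ be odd and $e=k*l$. Choose a generator $a$ of
$(V(2k),b)$. The submodule $A=K[u^2]a$ of $V(2k)\res{2}$ is isomorphic to $V_k$,
and it carries the $u^2$-invariant form $\theta(v,w)=b(uv,w)$. By Lemmas
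\ref{lem:square} and \ref{lem:forms}(i),
\[
\theta(Y^{k-1}a,a)=Q_{2k}(a)\neq0.
\]
Thus the left radical of $\theta$ is a submodule missing the socle of $A$, and
$\theta$ is non-degenerate. Define $(A',\theta')$ inside $V(2l)$ in the same
way. Now apply Lemma \ref{lem:forms}(i) to $u^2$ acting on
$(A\otimes A',\theta\otimes\theta')$. Here $H_e$ is a line, so there is a vector
$v$ with $Y^ev=0$ and $(\theta\otimes\theta')(Y^{e-1}v,v)\neq0$. By Lemma
\ref{lem:square}, this scalar is $Q_{2e}(v)$ computed in $M$.
\end{proof}

\section{Normal forms on $V\otimes V^*$}

We treat a single Jordan block first, and then deduce Theorem \ref{thm:A}.

\begin{lemma}\label{lem:end}
Let $U=V_k$.
\begin{enumerate}[\normalfont(i)]
\item For $d>1$, we have $\eps_{\End(U)}(d)=1$ exactly when $d$ is a term in the
consecutive-ones expansion of $k$.
\item If $m\mid k$, there is $\pi\in\End(U)$ with $X^{m-1}\pi=1_U$ and
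$\tr\pi=k/m$.
\item If moreover $m>1$ and $k/m$ is odd, there is $x\in\End(U)$ with $X^mx=0$,
$\tr x=0$ and $Q_m(x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\End(U)$ be the action of $u$ on $U$, so that $u$ acts on $\End(U)$ by
$A\mapsto gAg^{-1}$. Put $\sigma(A)=gA$. Its adjoint for the trace form is
$A\mapsto Ag$, which is $u^{-1}\sigma$. If $v$ generates $U$ and $f$ generates
$U^*$, then the maps $g^i(v\otimes f)g^j$ span $\End(U)$. So Lemma
\ref{lem:cyclic} applies, and together with Lemma \ref{lem:heller}(ii) it
gives~(i).

For (ii), grade $U$ by $\Z/m$ as in Lemma \ref{lem:graded}, and let $\pi$ be the
projection onto $U_0$. Then $X^{m-1}\pi=\sum_{i<m}g^i\pi g^{-i}=1_U$ and
$\tr\pi=\dim U_0=k/m$.

For (iii), take $x=g^{m/2}\pi$. It maps $U_0$ to $U_{m/2}$ and kills the other
$U_i$, so $\tr x=0$. Also $X^{m-1}x=g^{m/2}$, whence $X^mx=0$. Since $g^m$ is
unipotent on $U_0$, we get $Q_m(x)=\tr(g^m\pi)=k/m=1$.
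\end{proof}

The projection $\pi$ already occurs in the proof of \cite[Theorem 6.1]{Kor19},
in the role of the vector $y$ of Lemma \ref{lem:subquot}. Here it also supplies
$\delta$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $V=U_1\oplus\dots\oplus U_t$ with $U_r\cong V_{d_r}$. Then $\End(V)$ is
the direct sum of the submodules $\End(U_r)$ and the submodules
$\operatorname{Hom}(U_r,U_{r'})$ with $r\neq r'$. The form $c$ is zero on each
of the latter. So (iv) follows from Lemmas \ref{lem:forms}(iii) and
\ref{lem:end}(i). By Lemma \ref{lem:graded}, $\End(V)$ is $m$-divisible, and
hence $\lambda(d)=\eps(d)=0$ for $d<m$.

Choose $\pi_r\in\End(U_r)$ as in Lemma \ref{lem:end}(ii). Then Lemma
\ref{lem:subquot} applies with $\delta=\sum_r\pi_r$ and $y=\pi_j$, where $d_j/m$
is odd. This proves (i)--(iii). If $m>1$, then Lemma \ref{lem:end}(iii) for
$U_j$ and Lemma \ref{lem:subquot}(b) give $\eps(m)=\eps'(m)=1$. The rest of (v)
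and (vi) is contained in Lemma \ref{lem:subquot}.
\end{proof}

\begin{example}
Take $V=V_{12}$. Since $12=16-4$, we find that $\End(V)$ with its alternating
form is $V(4)^4\perp V(16)^8$. Here $m=4$ and $n/m$ is odd, so
$L\cong V(2)\perp V(4)^3\perp V(16)^8$.
\end{example}

\section{Normal forms on $\wedge^2(V)$}

Again we begin with a single Jordan block.

\begin{lemma}\label{lem:wedge}
Let $U=V(2k)$.
\begin{enumerate}[\normalfont(i)]
\item If $d$ is not a block size of $U\otimes U$, then
$\dim H_d(\wedge^2(U))\leq1$.
\item We have $\eps_{\wedge^2(U)}(d)=1$ for every block size $d>1$ of
$\wedge^2(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma(v\wedge w)=uv\wedge w+v\wedge uw$. Its adjoint for $c$ is
$v\wedge w\mapsto u^{-1}v\wedge w+v\wedge u^{-1}w$, which is $u^{-1}\sigma$. Let
$a$ generate $U$, and put $w_j=a\wedge u^ja$. The vectors $u^iw_j$ span
$\wedge^2(U)$, and
\[
w_0=0,\qquad w_{j+1}=\sigma w_j+uw_{j-1}.
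\]
So $w_1$ generates $\wedge^2(U)$ over $K[u,\sigma]$, and Lemma \ref{lem:cyclic}
applies. This proves (ii) for even $d$.

The map $\sigma$ is the composite of the homomorphism
\[
\wedge^2(U)\to U\otimes U,\qquad v\wedge w\mapsto uv\otimes w+uw\otimes v,
\]
with the natural projection. Hence if $H_d(U\otimes U)=0$, then $\sigma$ acts as
zero on the cyclic $K[\sigma]$-module $H_d(\wedge^2(U))$. This proves (i).

Finally, let $d>1$ be odd. As $U\otimes U$ is $2$-divisible, $H_d(\wedge^2(U))$
has dimension at most one. By Lemma \ref{lem:forms} it carries a non-degenerate
alternating form, so it is zero, and $d$ is not a block size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:hesselink}, $V$ is an orthogonal sum of modules $U_i=W(k_i)$
for $i\in I$ and $U_j=V(2k_j)$ for $j\in J$. Each $d_r$ with $r\leq t$ occurs
$n_r/2$ times among the $k_i$, and each $d_r$ with $r>t$ occurs $n_r$ times
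among the $k_j$.

The module $\wedge^2(V)$ is the orthogonal sum of the exterior squares of these
summands and their pairwise tensor products. On a tensor product, $c$ is the
product form and $\psi$ is zero. Furthermore,
\[
\wedge^2(W(k))=\bigl(\wedge^2(V_k)\oplus\wedge^2(V_k^*)\bigr)\perp
(V_k\wedge V_k^*).
\]
The first part is paired and killed by $\psi$. The map
$v\wedge f\mapsto v\otimes f$ identifies the second with $\End(V_k)$, respecting
$c$ and $\psi$. Collecting the paired pieces, we obtain a decomposition
\begin{equation}\label{eq:decomp}
\wedge^2(V)\cong P\oplus\bigoplus_{i\in I}\End(V_{k_i})\oplus
\bigoplus_{j\in J}\wedge^2(U_j)\oplus
\bigoplus_{\substack{j,j'\in J\\ j<j'}}U_j\otimes U_{j'},
\end{equation}
where $P$ is paired and $\psi(P)=0$.

We apply Lemma \ref{lem:forms}(iii) to \eqref{eq:decomp}. The summand $P$
contributes nothing to $\eps$. By Lemma \ref{lem:end}(i), Lemma
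\ref{lem:wedge}(ii) and Theorem \ref{thm:tensor}, the other three kinds
contribute exactly (a), (b) and (c) of (iv). They are all $m$-divisible by Lemma
\ref{lem:graded}, which gives (vi)(c).

For $h\in I\cup J$, write $U_h=E_h\perp\dots\perp u^{m-1}E_h$ as in Lemma
\ref{lem:induced}, and put $\delta_h=z_{E_h}\in\wedge^2(U_h)$. The translates of
a symplectic basis of $E_h$ by $1,u,\dots,u^{m-1}$ form a symplectic basis of
$U_h$. Therefore $X^{m-1}\delta_h=z_{U_h}$, so $X^m\delta_h=0$ and
\begin{equation}\label{eq:delta}
Q_m(\delta_h)=c(z_{U_h},\delta_h)=\psi(\delta_h)=k_h/m.
\end{equation}
Some $k_h/m$ is odd, which proves (vi)(a). Lemma \ref{lem:subquot} applies with
$y=\delta_h$ for such an $h$, and with $\delta$ the sum of all the $\delta_h$.
It gives every remaining assertion except (vi)(b).

For (vi)(b), let $m>1$ and use Lemma \ref{lem:subquot}(b). If $k_i/m$ is odd for
some $i\in I$, then Lemma \ref{lem:end}(iii) gives $\eps'(m)=1$. Suppose instead
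that $2m\mid k_i$ for all $i\in I$. To get $\eps'(m)=0$, it is enough to show
that
\[
Q_m(x)=\psi(x)^2\qquad\text{for all }x\in\Ker X^m.
\]
Both sides are additive, so we may take $x$ in one summand of \eqref{eq:decomp}.
Both vanish on $P$. Both vanish on a $2m$-divisible summand, since there $x$
lies in the image of $X$. By Lemma \ref{lem:graded}, this leaves only the
summands $\wedge^2(U_j)$ with $k_j/m$ odd. For these, $U_j\otimes U_j$ is
$2m$-divisible, so Lemma \ref{lem:wedge}(i) and \eqref{eq:delta} show that
$\delta_j$ spans $H_m(\wedge^2(U_j))$. If $x$ has class $\mu\delta_j$, then
$Q_m(x)=\mu^2$ and $\psi(x)=B_m(\delta_j,x)=\mu$, as required.
\end{proof}

\begin{example}
Take $V=V(4)^5$, so that $n=10$ and $m=2$. With its alternating form,
$\wedge^2(V)$ is $V(2)^5\perp V(4)^{45}$. Rules (iii)(c) and (vi)(b) give
$L\cong W(2)^2\perp V(4)^{45}$.
\end{example}

\end{document}
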